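\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
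\newcommand{\Pb}{\mathbf P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\bG}{\bar\Gamma}

\subjclass[2020]{Primary 46L55, 37A55; Secondary 20F67, 22E40, 60J50}
\keywords{Crossed products, intermediate subalgebras, Poisson boundary, factor theorem, Furstenberg entropy, Dehn filling}

\begin{document}
\title[Negative curvature vs.\ higher rank]{Crossed products of Poisson boundaries; negative curvature vs.\ higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crossed product $L^\infty(B)\rtimes\Gamma$ is \emph{reflecting} when all its von Neumann subalgebras containing $L(\Gamma)$ come from factors of the action. The noncommutative factor theorem of Boutonnet and Houdayer implies that this holds for the boundary of a higher rank lattice. We prove that it fails in negative curvature: if $\Gamma$ is a finitely generated i.c.c.\ acylindrically hyperbolic group and $B$ is the Poisson boundary of a generating measure with finite first moment, then there is an intermediate subfactor that does not come from a factor of $B$. For a lattice in a center-free simple Lie group $G$, we show that $L^\infty(G/P)\rtimes\Gamma$ is reflecting if and only if $G$ has real rank at least two. For free groups, surface groups, and all other torsion-free hyperbolic groups with infinite outer automorphism group, we find inside the boundary crossed product a continuum of minimal ambient factors of $L(\Gamma)$ that contain no non-constant function on the boundary.
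\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group with a nonsingular action on a standard probability space $(B,\nu)$. The von Neumann algebras
\[
L(\Gamma)\subset\cN\subset L^\infty(B)\rtimes\Gamma
\]
can be thought of as the noncommutative factors of this action. Every factor map $B\to Y$ provides one of them, namely $L^\infty(Y)\rtimes\Gamma$, and we call such an algebra \emph{dynamical}. In the topological setting, Amrutam, E.~Glasner and Y.~Glasner asked whether factors of the action and ideals of the group algebra account for all intermediate algebras \cite[Question~1.1]{AGG}. They introduced the following terminology, which we use for nonsingular actions.

\begin{definition}
The crossed product $L^\infty(B)\rtimes\Gamma$ is \emph{reflecting} if all its intermediate algebras are dynamical. A proper inclusion of von Neumann algebras is \emph{minimal ambient} if no von Neumann algebra lies strictly between its two terms.
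\end{definition}

In \cite{AGG}, boundary actions of convergence groups and of lattices serve as a tool for proving that rigid actions of these groups are reflecting. For the boundary actions themselves, the central result is the noncommutative factor theorem of Boutonnet and Houdayer \cite{BH}. It says that if $\Gamma<G$ is a center-free irreducible lattice of higher rank and $P<G$ is a minimal parabolic subgroup, then the intermediate algebras of $L^\infty(G/P)\rtimes\Gamma$ are the algebras $L^\infty(G/Q)\rtimes\Gamma$ with $Q\supset P$ parabolic. This combines two statements: Margulis' description of the factors of $G/P$, and the reflecting property. The first is well known to fail in rank one, where quotient groups of $\Gamma$ produce many additional factors (see \cite{DF}). The resulting algebras are all dynamical, so they say nothing about the second statement.

\begin{question}\label{q:main}
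Is the crossed product of a Poisson boundary reflecting, at least when $\Gamma$ is $C^*$-simple and acts essentially freely? Is this so for hyperbolic groups, or for lattices of rank one?
\end{question}

We show that the answer is negative throughout negative curvature. A probability measure on $\Gamma$ is \emph{generating} if its support generates $\Gamma$ as a semigroup. Recall that acylindrically hyperbolic groups include all non-elementary convergence groups \cite{Sun}, hence all non-elementary hyperbolic groups, as well as most mapping class groups and $\operatorname{Out}(F_n)$ for $n\geq2$. Those without nontrivial finite normal subgroups are i.c.c.\ and $C^*$-simple \cite[Theorem~2.35]{DGO}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated acylindrically hyperbolic group with no nontrivial finite normal subgroup. Let $\mu$ be a generating probability measure with finite first moment, and let $B$ be its Poisson boundary. Then $L^\infty(B)\rtimes\Gamma$ is not reflecting: it has an intermediate subfactor of type $\mathrm{III}$ that is not dynamical.
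\end{theorem}

\begin{theorem}\label{thm:lattices}
Let $\Gamma$ be a lattice in a connected noncompact simple Lie group $G$ with trivial center. Then $L^\infty(G/P)\rtimes\Gamma$ is reflecting if and only if $G$ has real rank at least two.
\end{theorem}

\begin{remark}
The ``if'' part of Theorem~\ref{thm:lattices} is the theorem of Boutonnet and Houdayer. The ``only if'' part covers $\PSL_2(\Z)$ acting on the projective line, and also the lattices in $\operatorname{PSp}(n,1)$, $n\ge2$, which have property (T).
\end{remark}

The algebras behind these two theorems still contain a nontrivial commutative factor of the boundary. For groups with Dehn twists we can remove it.

\begin{theorem}\label{thm:ambient}
Let $\Gamma$ be a torsion-free hyperbolic group with infinite outer automorphism group, for instance a nonabelian free group of finite rank or the fundamental group of a closed orientable hyperbolic surface. Let $\mu$ and $B$ be as in Theorem~\ref{thm:main}. Then there is a continuum of distinct type $\mathrm{III}$ factors $L(\Gamma)\subset\cA\subset L^\infty(B)\rtimes\Gamma$ such that $\cA\cap L^\infty(B)=\C$ and $L(\Gamma)\subset\cA$ is minimal ambient.
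\end{theorem}

The proof of Theorem~\ref{thm:main} produces an algebra whose Furstenberg entropy is smaller than the entropy of the factor generated by its Fourier coefficients. The algebra is obtained by adjoining to a dynamical one some involutions in the full group of the boundary action. To describe them, let $\Lambda\lhd\Gamma$ and let $Y$ be the Poisson boundary of $\bG=\Gamma/\Lambda$. Write $(w_n)$ for the random walk, and $\xi\in B$, $y\in Y$ for its limit points.

\begin{definition}\label{def:flip}
A \emph{flip system} consists of a countable $\bG$-set $I$, whose elements are called \emph{sites}, and a measurable family of permutations $\phi_{t,y}$ of $\Gamma$, for $(t,y)\in I\times Y$, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item For each $y$, the permutations $\phi_{t,y}$ commute, square to the identity, and preserve every coset of $\Lambda$.
\item $\phi_{t,y}(gh)=\phi_{t,y}(g)\,\phi_{g^{-1}t,\,g^{-1}y}(h)$ for all $g,h\in\Gamma$.
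\item Put $D(g,y)=\{t\in I:\phi_{t,y}(g)\ne g\}$. The function $g\mapsto\sup_y\#D(g,y)$ is finite and $\mu$-integrable.
\item Almost surely, for each $t\in I$, the sequence $\phi_{t,y}(w_n)w_n^{-1}$ is eventually constant. Its limit is denoted by $k_t(\xi)\in\Lambda$.
\end{enumerate}
The \emph{factor} of the flip system is the factor of $B$ generated by $y$ and the functions $k_t$. Its \emph{thinning} by a measurable $\Gamma$-invariant set $U\subset I\times Y$ is the flip system obtained by replacing $\phi_{t,y}$ with the identity whenever $(t,y)\notin U$.
\end{definition}

\begin{theorem}\label{thm:flip}
Let $\mu$ be a generating measure of finite entropy on a countable group $\Gamma$. Suppose that there are a flip system and invariant sets $U_1\supset U_2\supset\cdots$ with null intersection, such that all the corresponding thinnings have the same factor $Z\neq Y$. Then $L^\infty(B)\rtimes\Gamma$ is not reflecting.
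\end{theorem}

We construct flip systems from a Dehn filling of $\Gamma$. The kernel $\Lambda$ is then a free group. Almost every $y\in Y$ determines, equivariantly, a splitting of $\Lambda$ as a free product of infinite cyclic groups, and $\phi_{t,y}$ inverts one of them.

\subsubsection*{Relation to other papers}
For measure preserving actions, the reflecting property is known for compact ergodic actions of i.c.c.\ groups \cite{CD}, for the rigid actions treated in \cite{AGG}, and for weakly compact actions of non-inner amenable groups \cite{CF}. Chifan and Flood \cite{CF} also give a measure preserving counterexample, for a group with an infinite abelian normal subgroup. Suzuki \cite{Suz} describes the intermediate algebras lying over an essentially free factor, and shows by building suitable extensions that freeness is needed. The results on boundaries that we know of are positive ones \cite{BH,AJZ,HLB}. We are not aware of an earlier non-dynamical intermediate algebra for the Poisson boundary of an i.c.c.\ group.

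The algebra $L^\infty(B)\rtimes\Gamma$ is a Poisson boundary of $L(\Gamma)$ in the sense of Das and Peterson \cite{DP}. The use of Furstenberg entropy for its subalgebras goes back to their work and to Zhou \cite{Zhou}. Our geometric tools are adapted from the windmills of Dahmani, Guirardel and Osin \cite{DGO}, the canoe paths of Bestvina, Dickmann, Domat, Kwak, Patel and Stark \cite{canoe}, and the polygon lifting of \cite{DHS,CM}. We prove the versions that we need. The automorphisms used for Theorem~\ref{thm:ambient} are of a kind familiar from deformation/rigidity theory \cite{IPP}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:flip} proves Theorem~\ref{thm:flip}. Flip systems are constructed in Section~\ref{sec:acyl}, which gives Theorem~\ref{thm:main}. Section~\ref{sec:lat} deals with lattices. Theorem~\ref{thm:ambient} is proved in Section~\ref{sec:ambient}, which depends only on Section~\ref{sec:prelim}.

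\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson boundaries}
Throughout, $\mu$ is a generating measure with finite Shannon entropy $H(\mu)$. On a finitely generated group, finite first moment implies finite entropy. We write $\mu^n$ for convolution powers, $w_n=g_1\cdots g_n$ for the random walk, and $\Pb$, $\Ex$ for probability and expectation. The limit point $\xi$ lies in the Poisson boundary $(B,\nu)$, on which $\Gamma$ acts ergodically. The point $w_n^{-1}\xi$ has law $\nu$ and is independent of $g_1,\dots,g_n$.

The Furstenberg entropy of a factor $(Z,\nu_Z)$ of $B$ is
\[
h(Z)=\sum_g\mu(g)\,S(g\nu_Z\|\nu_Z),
\]
where $S$ denotes relative entropy. If $Y$ is a proper factor of $Z$, then $h(Y)<h(Z)$. Indeed, equality would make all the derivatives $dg\nu_Z/d\nu_Z$ measurable with respect to $Y$, and they span a dense subspace of $L^1(Z)$. By \cite{KV}, $h(B)=\lim H(\mu^n)/n$. Bars denote images in a quotient $\bG$. The Poisson boundary $Y$ of $(\bG,\bar\mu)$ is a factor of $B$, and $h(Y)=\lim H(\bar\mu^n)/n$.

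\subsection{Crossed products}
Let $\lambda$ be the left regular representation, and let $R_g\delta_h=\delta_{hg}$. By the commutation theorem, $\cM=L^\infty(B)\rtimes\Gamma$ is the algebra of bounded measurable fields $x\colon B\to\mathbb B(\ell^2\Gamma)$ such that $x(g\xi)=R_g^*x(\xi)R_g$. In this picture $\lambda_g$ is a constant field, $f\in L^\infty(B)$ acts by $\delta_h\mapsto f(h\xi)\delta_h$, and the canonical expectation is $\E(x)(\xi)=\langle x(\xi)\delta_e,\delta_e\rangle$. In any crossed product, an intermediate algebra $\cN$ is dynamical exactly when $\E(\cN)\subset\cN$ \cite[Corollary~3.4]{Suz}.

Put $\varphi=\nu\circ\E$ and $g\varphi=\varphi(\lambda_g^*\,\cdot\,\lambda_g)$. The faithful normal state $\varphi$ satisfies $\sum_g\mu(g)g\varphi=\varphi$. The following fact is folklore; compare \cite{DP}.

\begin{lem}\label{lem:III}
If $\Gamma$ is i.c.c., then $L(\Gamma)'\cap\cM=\C$, and every intermediate algebra $\cN\ne L(\Gamma)$ is a factor of type $\mathrm{III}$.
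\end{lem}

\begin{proof}
If $x=\sum x_h\lambda_h$ commutes with $L(\Gamma)$, the summable function $F(h)=\int|x_h|^2d\nu$ satisfies $F(h)=\sum_g\mu(g)F(g^{-1}hg)$. By the maximum principle it is constant on conjugacy classes. Hence $x=x_e$, which is a scalar by ergodicity.

Suppose that the factor $\cN$ has a faithful normal semifinite trace $\Tr$. For $x\in\cN\cap L^2(\cN,\Tr)$, the Ces\`aro means of $\sum_g\mu^n(g)\lambda_g^*x\lambda_g$ converge strongly to an element of $L(\Gamma)'\cap\cN\cap L^2(\cN,\Tr)$. By stationarity this element is $\varphi(x)1$. So $\Tr$ is finite and $\varphi|_\cN$ is a trace. Then the harmonic function $g\mapsto\int\E(x)(g\xi)\,d\nu$ is constant for every $x\in\cN$. Thus $\E(\cN)=\C$, and $\cN=L(\Gamma)$.
\end{proof}

Let $Y$ be a factor of $B$, and let $y$ be the image of $\xi$. Call $T\in L^\infty(Y)\bar\otimes\mathbb B(\ell^2\Gamma)$ \emph{convergent} if the operators
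\[
T_n=R_{w_n}^*\,T(w_n^{-1}y)\,R_{w_n}
\]
converge $*$-strongly almost surely, and denote the limit by $\Psi(T)$.

\begin{lem}\label{lem:values}
The convergent operators form a $C^*$-algebra containing $L(\Gamma)$. On it, $\Psi$ is a $*$-homomorphism into $\cM$ that fixes $L(\Gamma)$, and $\varphi\circ\Psi$ is the pointwise limit of the states
\[
\varphi_n(T)=\sum_g\mu^n(g)\int_Y\langle T(y')\delta_g,\delta_g\rangle\,d\nu_Y(y').
\]
\end{lem}

\begin{proof}
Each map $T\mapsto T_n$ is a $*$-homomorphism fixing $L(\Gamma)$. The limit is unchanged by the time shift $(w_n)\mapsto(w_{n+1})$, so it is a function of $\xi$. Replacing $(w_n)$ by $(gw_n)$ replaces $T_n$ by $R_g^*T_nR_g$, so the limit lies in $\cM$. Finally, $\Ex\langle T_n\delta_e,\delta_e\rangle=\varphi_n(T)$, because $w_n$ and $w_n^{-1}y$ are independent.
\end{proof}

\subsection{Entropy}\label{subsec:entropy}
We use three properties of the relative entropy of states \cite[Chapter~5]{OP}. It decreases under restriction to unital subalgebras. It is jointly weak$^*$ lower semicontinuous on the states of a $C^*$-algebra. For normal states, it is unchanged under pullback by a unital $*$-homomorphism with weakly dense range. For an intermediate algebra $\cN$ we put
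\[
h(\cN)=\sum_g\mu(g)\,S\bigl(g\varphi|_\cN\,\big\|\,\varphi|_\cN\bigr).
\]
If $\cN$ contains $L^\infty(Z)$, then $h(\cN)\ge h(Z)$.

Let $(\cR,\Tr)$ be semifinite. By a \emph{density} we mean a positive contraction of trace one. For a density $a$ and $0\le b\le1$, put $H(a;b)=-\Tr(a\log b)\in[0,\infty]$ and $H(a)=H(a;a)$.

\begin{lem}\label{lem:klein}
If $\Tr(b)\le1$ and $H(a;b)<\infty$, then
\[
H(a)\le H(a;b)+2\log\Tr(a^{1/2}b^{1/2})\le H(a;b).
\]
\end{lem}

\begin{proof}
Let $\sigma(du,dv)$ be the joint spectral measure of left multiplication by $a$ and right multiplication by $b$, taken in the unit vector $a^{1/2}\in L^2(\cR)$. Then $H(a)=-\int\log u\,d\sigma$ and $H(a;b)=-\int\log v\,d\sigma$, while $\int(v/u)^{1/2}d\sigma=\Tr(a^{1/2}b^{1/2})\le1$. Apply Jensen's inequality.
\end{proof}

For densities with $H(a;b)<\infty$, the relative entropy of the corresponding states is $S(a\|b)=H(a;b)-H(a)$. Suppose that $d'=\sum_g\kappa(g)u_gdu_g^*$ is an average of unitary conjugates of a density $d$, and that $H(d')<\infty$. Since $H(\,\cdot\,;d')$ is affine, $H(d)$ is finite and
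\begin{equation}\label{eq:increment}
\begin{split}
H(d')-H(d)&=\sum_g\kappa(g)\,S(u_gdu_g^*\|d')\\
&\ge-2\sum_g\kappa(g)\log\Tr\bigl(u_gd^{1/2}u_g^*\,d'^{1/2}\bigr).
\end{split}
\end{equation}

\section{Flip systems}\label{sec:flip}

Fix a flip system. In this section we attach to it an intermediate algebra, bound the entropy of that algebra, and prove Theorem~\ref{thm:flip}.

\subsection{The algebra of a flip system}
Let $\cP=L^\infty(Y)\bar\otimes L(\Gamma)$ with its product trace $\tau$, so that $L^2(\cP)=L^2(Y,\ell^2\Gamma)$. The group $\Lambda$ acts trivially on $I\times Y$. So by (F1) and (F2), each $\phi_{t,y}$ restricts to an automorphism of $\Lambda$. As $y$ varies, these define a trace preserving automorphism $\sigma_t$ of $L^\infty(Y)\bar\otimes L(\Lambda)$. Let $\cQ$ be the algebra of elements fixed by all the $\sigma_t$. Let $\cR=\langle\cP,e_\cQ\rangle$ be the basic construction, that is, the commutant of the right action of $\cQ$, with its trace $\Tr(ae_\cQ b)=\tau(ab)$. As $L^\infty(Y)\subset\cQ$, we have $\cR\subset L^\infty(Y)\bar\otimes\mathbb B(\ell^2\Gamma)$.

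For $x\in\bG$, let $e_x\in\cR$ be the projection onto the vectors supported on the coset $x$. Define
\[
J_t(y)\delta_g=\delta_{\check\phi_{t,y}(g)},\qquad\text{where}\quad
\check\phi_{t,y}(g)=\phi_{t,y}(g^{-1})^{-1}=\phi_{gt,gy}(g).
\]
The last equality is (F2) applied to $g^{-1}g$. By (F1), the $J_t$ are self-adjoint unitaries that commute with each other and with all the $e_x$. We have $\check\phi_{t,y}(gk)=\check\phi_{t,y}(g)\phi_{t,y}(k)$ for $k\in\Lambda$. Therefore
\begin{equation}\label{eq:J}
J_t(\lambda_ga)=u_{t,g}\,\sigma_t(a)\qquad\text{for }a\in L^\infty(Y)\bar\otimes L(\Lambda),
\end{equation}
where $u_{t,g}\in\cP$ is the unitary $y\mapsto\lambda_{\check\phi_{t,y}(g)}$. In particular $J_t\in\cR$.

For $f\in L^\infty(Y)$ and $t\in I$, define elements of $\cR$ by
\[
\hat f=\sum_{x\in\bG}f(x\,\cdot\,)\,e_x,\qquad\hat W_t=\sum_{x\in\bG}J_{x^{-1}t}\,e_x.
\]
Then $\hat f_n\delta_h=f(hy)\delta_h$, so $\Psi(\hat f)=f$. The self-adjoint operator $(\hat W_t)_n$ sends $\delta_h$ to the basis vector indexed by
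\[
\phi_{t,hy}(hw_n)w_n^{-1}=\phi_{t,hy}(h)\cdot\phi_{h^{-1}t,y}(w_n)w_n^{-1}.
\]
By (F4), $\hat W_t$ is convergent, and $W_t=\Psi(\hat W_t)$ satisfies $W_t(\xi)\delta_e=\delta_{k_t(\xi)}$. In other words,
\begin{equation}\label{eq:fourier}
\E(\lambda_k^*W_t)=1_{\{k_t=k\}}\qquad(k\in\Lambda).
\end{equation}
Let $\cC\subset\cR$ be the $C^*$-algebra generated by all the $\lambda_g$, $\hat f$ and $\hat W_t$. The \emph{algebra of the flip system} is $\cN=\Psi(\cC)''$. It is generated by $L^\infty(Y)\rtimes\Gamma$ and the involutions $W_t$.

\subsection{The entropy bound}
For $x\in\bG$ and a finite set $A\subset I$, put
\[
e_{x,A}=e_x\prod_{t\in A}\frac{1-J_t}2\prod_{t\notin A}\frac{1+J_t}2 .
\]
These are mutually orthogonal projections in $\cR$.

\begin{lem}\label{lem:dim}
For every measurable $F\subset Y$ we have $\Tr(1_Fe_{x,A})\le\nu_Y(F)$.
\end{lem}

\begin{proof}
Let $\cE$ be the set of elements of $\cP$ that lie in the range of $1_Fe_{x,A}$. By \eqref{eq:J}, this projection preserves the unit ball of $\cP$, so $\cE$ is dense in its range. Also by \eqref{eq:J}, $(J_ta)^*(J_tb)=\sigma_t(a^*b)$ whenever $a,b\in\cP$ are supported on $x$. Hence $\cE^*\cE\subset\cQ$. As $\cE$ is a weakly closed right $\cQ$-module, it contains the polar part of each of its elements.

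Choose a maximal family of nonzero partial isometries $v_i\in\cE$ with $v_i^*v_j=0$ for $i\ne j$. For $a\in\cE$, the element $a-\sum v_iv_i^*a$ lies in $\cE$, and it vanishes by maximality. So $1_Fe_{x,A}=\sum v_ie_\cQ v_i^*$. The trace of this projection is $\tau(\sum v_iv_i^*)\le\tau(1_F)$.
\end{proof}

\begin{prop}\label{prop:bound}
For every $m\ge1$,
\[
h(\cN)\le\frac1m\Bigl(H(\bar\mu^m)+H\bigl(D(w_m,y)\mid w_m^{-1}y\bigr)+\Ex\,\#D(w_m,y)\Bigr),
\]
where the middle term is a conditional Shannon entropy.
\end{prop}

\begin{proof}
Denote the right hand side by $h_m$. By (F2),
\begin{equation}\label{eq:D}
D(gh,y)\subset D(g,y)\cup gD(h,g^{-1}y).
\end{equation}
So the last term is finite by (F3). The middle term is at most $H(\mu^m)$. On $\cR$, the state $\varphi_n$ has density $d_n=\sum_g\mu^n(g)\lambda_ge_\cQ\lambda_g^*$. We first show that $H(d_n)\le nh_m$ when $n=lm$.

Put $b_i=w_{(i-1)m}^{-1}w_{im}$ and $y_i=w_{im}^{-1}y$. Consider the countably valued random variables
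\[
C_i=\bigl(\bar b_i,D(b_i,y_{i-1})\bigr),\qquad C=(C_1,\dots,C_l).
\]
The point $y_i$ is determined by $y_l$ and $C_{i+1},\dots,C_l$. The chain rule and stationarity therefore give
\[
H(C\mid y_l)\le\sum_{i=1}^l H(C_i\mid y_i)\le l\Bigl(H(\bar\mu^m)+H\bigl(D(w_m,y)\mid w_m^{-1}y\bigr)\Bigr).
\]
The variable $C$ determines the element $x(C)=\bar w_n$ and the finite set
\[
A(C)=\bigcup_{i=1}^l(\bar b_i\cdots\bar b_l)^{-1}D(b_i,y_{i-1}).
\]
By \eqref{eq:D}, this set contains $w_n^{-1}D(w_n,y)$. Hence $J_t(y_l)$ fixes $\delta_{w_n}$ for $t\notin A(C)$. It follows that $\delta_{w_n}$ lies in the range of $\sum_{A\subset A(C)}e_{x(C),A}(y_l)$.

Define functions on $Y$ by
\[
r_{x,A}(y')=\sum_{c\,:\,x(c)=x,\ A(c)\supset A}2^{-\#A(c)}\,\Pb(C=c\mid y_l=y').
\]
They sum to one. By Lemma~\ref{lem:dim}, $b=\sum r_{x,A}e_{x,A}$ is a positive contraction of trace at most one. Now Lemma~\ref{lem:klein} gives
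\[
H(d_n)\le H(d_n;b)=\Ex\bigl\langle-\log b(y_l)\,\delta_{w_n},\delta_{w_n}\bigr\rangle
\le H(C\mid y_l)+\Ex\,\#A(C)\le nh_m .
\]

By \eqref{eq:increment}, all the entropies $H(d_n)$ are finite, and
\[
\liminf_n\sum_g\mu(g)S(g\varphi_n\|\varphi_{n+1})=\liminf_n\bigl(H(d_{n+1})-H(d_n)\bigr)\le h_m.
\]
Restrict the states to $\cC$. There $\varphi_n\to\varphi\circ\Psi$ by Lemma~\ref{lem:values}. Fatou's lemma and the three properties of relative entropy in Subsection~\ref{subsec:entropy} give $h(\cN)\le h_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Since $Z\ne Y$, we can fix $m$ with $H(\bar\mu^m)/m<h(Z)$. Let $\cN_j$ and $D_j$ be associated with the thinning by $U_j$. For every $g$ and almost every $y'$, the finite set $D_j(g,gy')$ is empty for large $j$. By dominated convergence, $\Ex\,\#D_j(w_m,y)\to0$.

For fixed $y'$, the function $g\mapsto D_j(g,gy')$ partitions $(\Gamma,\mu^m)$, and one atom of this partition increases to $\Gamma$. Since $H(\mu^m)<\infty$, the entropy of the partition tends to zero, and it is bounded by $H(\mu^m)$. Integrating over $y'$ gives $H(D_j(w_m,y)\mid w_m^{-1}y)\to0$.

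By Proposition~\ref{prop:bound}, $h(\cN_j)<h(Z)$ for large $j$. If $\cN_j$ were dynamical, it would contain $L^\infty(Y)$ and the functions in \eqref{eq:fourier}, hence $L^\infty(Z)$. This would give $h(\cN_j)\ge h(Z)$.
\end{proof}

\section{Acylindrically hyperbolic groups}\label{sec:acyl}

Let $\Sigma$ be a symmetric generating set of $\Gamma$, possibly infinite, with word length $|\cdot|$. Let $E=\langle a\rangle\ne\Gamma$ be an infinite cyclic subgroup with $a\in\Sigma$. Let $X$ be the simplicial graph with vertex set $\Gamma\sqcup\Gamma/E$, in which $g$ is joined to $gs$ for $s\in\Sigma\setminus\{e\}$, and to $gE$. The cosets are called \emph{apices}. For two neighbors $u,u'$ of an apex $c$, the \emph{angle} $\angle_c(u,u')$ is their distance in $X\setminus\{c\}$. The subgroup $E$ is \emph{hyperbolically embedded} in $(\Gamma,\Sigma)$, in the sense of \cite{DGO}, when $X$ is hyperbolic and $\angle_E(e,a^j)\to\infty$ as $|j|\to\infty$.

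\begin{theorem}\label{thm:general}
Suppose that $E$ is hyperbolically embedded in $(\Gamma,\Sigma)$. Let $\mu$ be a generating measure of finite entropy with $\sum_g\mu(g)|g|<\infty$. Then $L^\infty(B)\rtimes\Gamma$ is not reflecting.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~6.14]{DGO}, $\Gamma$ has an infinite cyclic hyperbolically embedded subgroup. By \cite[Corollary~4.27]{DGO}, any finite set can be added to its relative generating set. So we may assume that $\Sigma$ contains $a$ and a finite generating set of $\Gamma$. Now apply Theorem~\ref{thm:general} and Lemma~\ref{lem:III}.
\end{proof}

The rest of this section proves Theorem~\ref{thm:general}.

\subsection{Dehn filling}
For an apex $c$ and vertices $x,x'\ne c$, let $d_c(x,x')$ be the supremum of the angles at $c$ between a geodesic from $c$ to $x$ and a geodesic from $c$ to $x'$. This satisfies the triangle inequality. There is a constant $\theta>0$ such that
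\begin{equation}\label{eq:BGI}
d_c(x,x')\le\theta\quad\text{whenever some geodesic from $x$ to $x'$ avoids $c$.}
\end{equation}
To see this, assume that triangles are $\delta$-slim. Follow each of the two geodesics from $c$ for $\delta+1$ steps, or to its end, and then move to another side of the triangle in at most $\delta$ steps. Together with a bounded piece of $[x,x']$ if necessary, this gives a detour of bounded length around $c$.

\begin{lem}\label{lem:chain}
Let $x_0,\dots,x_{r+1}$ be vertices, consecutive ones being distinct. Suppose that $x_1,\dots,x_r$ are apices with $d_{x_i}(x_{i-1},x_{i+1})>L\ge3\theta$. Then $d_{x_i}(x_0,x_{r+1})>L-2\theta$ for $1\le i\le r$, and every geodesic from $x_0$ to $x_{r+1}$ passes through $x_1,\dots,x_r$ in this order.
\end{lem}

\begin{proof}
We show by induction that $x_i\ne x_0$ and $d_{x_i}(x_0,x_{i-1})\le\theta$. For $i=1$ this follows from \eqref{eq:BGI}. If it holds for $i$, then $d_{x_i}(x_0,x_{i+1})>\theta$. So $x_i$ is an interior vertex of a geodesic from $x_0$ to $x_{i+1}$. The part of this geodesic up to $x_i$ avoids $x_{i+1}$, which gives the next step. By symmetry $d_{x_i}(x_{i+1},x_{r+1})\le\theta$, and the lemma follows.
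\end{proof}

Choose $b\in E$ with $\angle_E(e,b^i)>10\theta$ for $i=1,2,3$. Then choose a prime $p$ so large that $z=a^p$ satisfies
\begin{equation}\label{eq:deep}
\angle_E(e,z^k)>100\theta\quad(k\ne0),\qquad\angle_E(e,b^iz^k)>10\theta\quad(k\in\Z,\ i=1,2,3).
\end{equation}
For an apex $c=gE$ put $z_c=gzg^{-1}$ and $K_c=\langle z_c\rangle$. For a vertex $v\in\Gamma$ put $K_v=\{e\}$. Let $\Lambda$ be the normal closure of $z$, and put $\bG=\Gamma/\Lambda$ and $\bar X=\Lambda\backslash X$.

An \emph{arch} is an embedded path of positive length in $X$ that is a concatenation of at most two geodesics. A \emph{canoe path} is a concatenation of arches in which consecutive arches meet at an apex $c$, along two edges that differ by a nontrivial element of $K_c$. These apices are its \emph{corners}.

\begin{lem}\label{lem:canoe}
The endpoints $x,x'$ of a canoe path are distinct, and $d_c(x,x')>90\theta$ at each corner $c$.
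\end{lem}

\begin{proof}
Suppose that an arch leaves an apex $c$ through the vertex $u$ and ends at $v$. From $u$ onwards it consists of at most two geodesics avoiding $c$, so $d_c(u,v)\le2\theta$. By \eqref{eq:deep}, Lemma~\ref{lem:chain} applies to the endpoints of the arches with $L=96\theta$.
\end{proof}

\begin{lem}\label{lem:windmill}
The stabilizer in $\Lambda$ of any vertex $v$ is $K_v$. Moreover, there is a function $\ell\colon\Lambda\to\mathbb N$ with the following property. For each $k\in\Lambda\setminus\{e\}$ there are an apex $c$ and $k'\in K_c$ such that $d_c(e,k)>90\theta$ and $\ell(k'k)<\ell(k)$.
\end{lem}

\begin{proof}
We construct increasing subgroups $\Lambda_n\le\Lambda$ and increasing $\Lambda_n$-invariant subtrees $T_n\subset X$ such that:
\begin{itemize}
\item the vertices of $T_n$ are those with $d(v,\Lambda_n)\le n$, and the stabilizer of such a vertex in $\Lambda_n$ is $K_v$;
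\item $\Lambda_n\backslash T_n$ is a tree, in which the image of $v$ is at distance $d(v,\Lambda_n)$ from the image of $e$, called the root.
\end{itemize}
Start with $\Lambda_0=T_0=\{e\}$. Given $T_n$, choose a representative $v$ of each $\Lambda_n$-orbit of vertices at distance $n+1$ from $\Lambda_n$, and an edge from $v$ to a vertex $v'\in T_n$. Let $\hat\Lambda$ be the free product of $\Lambda_n$ and these groups $K_v$. Form a graph $\hat T$ from $\hat\Lambda\times_{\Lambda_n}T_n$ and the sets $\hat\Lambda/K_v$, by joining $gK_v$ to $gv'$ for every $g\in\hat\Lambda$. By Bass--Serre theory, $\hat T$ is a tree. Its quotient by $\hat\Lambda$ is $\Lambda_n\backslash T_n$ with one new leaf for each representative. There is a natural map $\hat T\to X$, equivariant under $\hat\Lambda\to\Lambda$.

Take a nontrivial reduced path in $\hat T$, and cut it wherever its projection to the quotient tree backtracks. The projection of each piece is embedded, and it moves first towards the root and then away from it. After a translation, the piece lies in the union of $T_n$ and the adjacent new edges. Its vertices then map to distinct $\Lambda_n$-orbits in $X$, and $d(\cdot,\Lambda_n)$ first decreases and then increases by one at each step. So the piece maps to an arch. At each cut, the two edges differ by a nontrivial element of the vertex stabilizer. The whole path thus maps to a canoe path, and $\hat T\to X$ is injective by Lemma~\ref{lem:canoe}.

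Let $T_{n+1}$ and $\Lambda_{n+1}$ be the images of $\hat T$ and $\hat\Lambda$. The listed properties persist. For the assertion about distances, note that a vertex within distance $j\le n+1$ of $e$ is within distance $j$ of $\Lambda_n$, so its image is within distance $j$ of the root.

The union $T$ of the trees $T_n$ spans $X$. Hence $\bigcup\Lambda_n=\Lambda$, and the first assertion follows. Put $\ell(k)=d_T(e,k)$. For $k\ne e$, the reduced path from $e$ to $k$ lies in some $T_n$ and projects to a closed path in the quotient tree. So it is a canoe path with at least one corner $c$. Take for $k'$ the element of $K_c$ that moves the outgoing edge to the incoming edge.
\end{proof}

By \eqref{eq:BGI} and Lemma~\ref{lem:windmill}, no nontrivial element of $\Lambda$ has length at most two. Since also $\Lambda\cap E=\langle z\rangle$, the graph $\bar X$ is simplicial. The neighbors of the image of an apex $c$ form the set $K_c\backslash c$. We equip it with the quotient of the metric $\angle_c$, and define $d_t$ for the apices $t$ of $\bar X$ as before.

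\begin{lem}\label{lem:lift}
Every geodesic triangle in $\bar X$ lifts to a geodesic triangle in $X$. Consequently $\bar X$ is hyperbolic, and \eqref{eq:BGI} and Lemma~\ref{lem:chain} hold in $\bar X$.
\end{lem}

\begin{proof}
After a translation, view the triangle as a loop at $\bar e$ made of at most four geodesics. Lifts of geodesics are geodesics. Among the lifts of the loop that start at $e$, take one whose endpoint $k\in\Lambda$ minimizes $\ell$. Suppose that $k\ne e$, and take $c,k'$ from Lemma~\ref{lem:windmill}. By \eqref{eq:BGI}, the lift passes through $c$. Applying $k'$ to the part after $c$ gives a lift ending at $k'k$, a contradiction. The other assertions follow by projecting lifted triangles.
\end{proof}

\subsection{A field of trees}
Let $I=\bG/\bar E$ be the set of apices of $\bar X$, and let $t_0=\bar E$. By \eqref{eq:deep},
\begin{equation}\label{eq:rotate}
d_{t_0}(x,\bar b^ix)>10\theta\qquad(x\ne t_0,\ i=1,2,3).
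\end{equation}
Take $s\in\Sigma\setminus E$ and put $t_1=\bar st_0$. Then $t_1\ne t_0$, since otherwise lifting the triangle $\bar e,\bar s,t_0$ would give $s\in E$. Put $\gamma=\bar s\bar b\bar s^{-1}\bar b$. By \eqref{eq:rotate}, Lemma~\ref{lem:chain} applies to the sequence
\[
\dots,\quad\gamma^{-1}t_1=\bar b^{-1}t_1,\quad t_0,\quad t_1,\quad\gamma t_0,\quad\gamma t_1,\quad\dots
\]
So this sequence lies on a geodesic, and $\gamma$ is loxodromic. Choose open neighborhoods $O^\pm\subset\bar X\cup\partial\bar X$ of its fixed points $\gamma^\pm$, so small that geodesics between vertices of the same neighborhood avoid $t_0$. Then $d_{t_0}(x,t_1)\le2\theta$ for vertices $x\in O^+$, and $d_{t_0}(x,\bar b^{-1}t_1)\le2\theta$ for vertices $x\in O^-$. Hence
\begin{equation}\label{eq:O}
d_{t_0}(x,x')>6\theta\qquad(x\in O^-,\ x'\in O^+).
\end{equation}
In the same way, \eqref{eq:rotate} shows that the four sets $O^\pm$, $\bar b^2O^\pm$ are disjoint. So the action of $\bG$ on $\bar X$ is non-elementary.

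We use the theorem of Maher and Tiozzo \cite[Theorems~1.1 and~1.2]{MT}. For a non-elementary random walk on a separable hyperbolic space, it gives almost sure convergence to the boundary, a non-atomic hitting measure, and positive drift. Thus $\bar w_n$ converges to a point $\partial y\in\partial\bar X$, which is an equivariant function of the limit $y$ in the Poisson boundary $Y$ of $\bG$. In particular $Y$ is non-atomic. The support of the hitting measure is closed and invariant, so it contains $\gamma^\pm$. The same holds for the reflected walk.

\begin{lem}\label{lem:pinch}
The following hold almost surely.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every vertex $x$, the \emph{height} $\beta_y(x)=\lim_{v\to\partial y}\bigl(d(\bar e,v)-d(x,v)\bigr)$ exists.
\item Call an oriented edge \emph{upward} if it increases the height by one. Every vertex has an upward edge, and any two infinite upward paths meet.
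\item $\beta_y(\bar w_n)/n$ converges to a positive constant.
\item The stabilizer of $y$ in $\bar E$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Call $y$ \emph{pinched} if there are vertices $v_i\to\partial y$ with the following property: for each vertex $x$ and all large $i$, every geodesic from $x$ to a vertex close enough to $\partial y$ passes through $v_i$. This property of $y$ is $\bG$-invariant.

The events $\bar w_n^{-1}\in O^-$ and $\bar w_n^{-1}\partial y\in O^+$ are independent, and their probabilities are bounded below for large $n$. So, with positive probability, both occur for infinitely many $n$. For such $n$, \eqref{eq:O} shows that $v=\bar w_nt_0$ satisfies $d_v(\bar e,x')>6\theta$ for all vertices $x'$ near $\partial y$. For fixed $x$ we have $d_v(\bar e,x)\le\theta$ once $n$ is large. By \eqref{eq:BGI}, $y$ is pinched. By ergodicity, almost every $y$ is pinched.

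This gives (1), with $\beta_y(x)=d(\bar e,v_i)-d(x,v_i)$ for large $i$. The first edge of a geodesic from $x$ to such a $v_i$ is upward. A finite upward path is an initial segment of a geodesic to any vertex close enough to $\partial y$. So an infinite upward path contains $v_i$ for all large $i$, and (2) follows.

The quantity $\beta_y(\bar w_n)=\sum_{i\le n}\beta_{w_{i-1}^{-1}y}(\bar g_i)$ is a Birkhoff sum of an integrable function. So $\beta_y(\bar w_n)/n$ converges to a constant. At the times $n$ considered above, $\beta_y(\bar w_n)\ge d(\bar e,\bar w_n)-2$. Hence the constant is positive, by positivity of the drift.

Finally, $\bar E$ has prime order. If (4) fails, then $\bar b$ fixes $\partial y$. But by \eqref{eq:rotate} all geodesics from $x$ to $\bar bx$ pass through $t_0$, which is impossible as $x\to\partial y$.
\end{proof}

Discard an invariant null set of $Y$. Choose an upward edge at each vertex of $\bar X$, measurably in $y$ and equivariantly under $\bG$. It suffices to make the choice at $\bar e$ for all $y$, and at $t_0$ for $y$ in a fundamental domain of the free action of the finite group $\bar E$. The chosen edges form a spanning tree $\bar T_y$ of $\bar X$. Indeed, the graph is connected by Lemma~\ref{lem:pinch}(2), and the lowest vertex of a cycle would have two chosen upward edges. Let $T_y\subset X$ be the preimage of $\bar T_y$, and pull the height back to $X$. Then $T_{gy}=gT_y$ for $g\in\Gamma$.

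\begin{prop}\label{prop:tree}
The graph $T_y$ is a spanning tree of $X$. For $g\in\Gamma$ and $s\in\Sigma\setminus\{e\}$, the reduced path in $T_y$ from $g$ to $gs$ is an upward path followed by a downward path.
\end{prop}

\begin{proof}
Cut a nontrivial reduced path in $T_y$ wherever its projection backtracks. Each piece projects injectively to a path in $\bar T_y$ that goes up and then down, so it is an arch. By the description of stabilizers in Lemma~\ref{lem:windmill}, we obtain a canoe path. Lemma~\ref{lem:canoe} shows that $T_y$ has no cycles. It also shows that a reduced path from $g$ to $gs$ has no corner, since $d_c(g,gs)\le\theta$ for every apex $c$.

Take any edge of $X$. Its image in $\bar X$, together with the upward paths in $\bar T_y$ from its endpoints to a common vertex, is a geodesic triangle. Lift this triangle by Lemma~\ref{lem:lift}, and translate the lift by $\Lambda$ so that its first side is the given edge. The other two sides lie in $T_y$. Hence $T_y$ is connected.
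\end{proof}

\subsection{The flips}
Fix $y$. The upward neighbors in $T_y$ of an apex $c$ form one $K_c$-orbit. For a neighbor $u$ of $c$, let $u^\uparrow$ be the upward neighbor in $T_y$ at the smallest angle from $u$. In case of a tie, take $u^\uparrow=ua^j$ with $j$ largest. This rule is equivariant, and in particular $(z_cu)^\uparrow=z_cu^\uparrow$. When a path in $T_y$ passes through $u,c,u'$, its \emph{turn} there is the integer $m$ such that
\[
u'^\uparrow=z_c^m\,u^\uparrow .
\]
Given $u$ and the image of $u'$ in $\bar X$, each integer is the turn for exactly one $u'$. So a path in $T_y$ between elements of $\Gamma$ is specified by its initial vertex, its projection to $\bar T_y$, and its turns, and the turns may be prescribed arbitrarily.

For $t\in I$ and $g\in\Gamma$, take a path in $T_y$ from $e$ to $g$. Keep its initial vertex and its projection, and reverse the sign of every turn at an apex lying over $t$. Define $\phi_{t,y}(g)$ to be the endpoint of the new path. Removing a backtrack from a path either leaves the turns alone, deletes a zero turn, or replaces two turns at the same apex by their sum. These operations commute with the sign change. So $\phi_{t,y}(g)$ does not depend on the chosen path.

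\begin{prop}\label{prop:flips}
The maps $\phi_{t,y}$ form a flip system. Almost surely $w_n$ converges to an end $\eta=\eta(\xi)$ of $T_y$, the ray $[e,\eta)$ passes over each site finitely many times, and $k_t(\xi)=\phi_{t,y}(g)g^{-1}$ for all $g\in\Gamma$ far enough along this ray.
\end{prop}

\begin{proof}
Property (F1) is clear. Property (F2) follows by concatenating paths, because turns are equivariant and $\phi_{t,y}(g)$ acts on $I\times Y$ in the same way as $g$.

Let $s\in\Sigma$, and let $v$ be the highest vertex of the reduced path from $e$ to $s$. Suppose that this path passes through $u,c,u'$, where $c\ne v$ is an apex, say on the upward part. By \eqref{eq:BGI},
\[
\angle_c(u,u')\le d_c(e,v)\le d_c(e,s)+d_c(s,v)\le2\theta .
\]
By \eqref{eq:deep}, $u^\uparrow=u'=u'^\uparrow$, so the turn is zero. Only the turn at $v$ can be nonzero, and $\#D(s,y)\le1$. By \eqref{eq:D}, $\#D(g,y)\le|g|$. This is (F3).

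By Proposition~\ref{prop:tree}, the height along the reduced path from $w_n$ to $w_{n+1}$ is at least $\beta_y(\bar w_n)-|g_{n+1}|$. This tends to infinity almost surely, by Lemma~\ref{lem:pinch}(3) and because $|g_n|=o(n)$. So these paths eventually avoid any given ball of $T_y$, as well as all apices over a given site. The quantity $\phi_{t,y}(g)g^{-1}$ does not change when $g$ moves along a path that avoids the apices over $t$. This gives (F4) and the remaining assertions.
\end{proof}

Let $Z$ be the factor of $B$ generated by $y$ and $\eta$. Then $Z\ne Y$. Otherwise $\eta$ would be fixed by $\Lambda$, whereas $z_c$ fixes $c$ and no edge at $c$, and so fixes no end.

\begin{prop}\label{prop:thin}
Let $Y'\subset Y$ be an $\bar E$-invariant set of positive measure. Then the thinning by $U=\{(gt_0,y):g\in\Gamma,\ g^{-1}y\in Y'\}$ has factor $Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:flips}, all the $k_t$ are functions on $Z$. Call a site $t$ \emph{marked} if $(t,y)\in U$. We have to recover $\eta$ from $y$ and the elements $k_t$ with $t$ marked. Call a turn \emph{marked} if it is nonzero and occurs over a marked site.

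We claim that almost surely $[e,\eta)$ has infinitely many marked turns. Write $g\sim_yg'$ if the reduced path from $g$ to $g'$ has no marked turn. This is an equivalence relation on $\Gamma$, by the effect of removing backtracks described above. Let $V(\xi)$ be the set of $g\in\Gamma$ such that $[g,\eta)$ has no marked turn. It is either empty or a $\sim_y$-class, and $V(g\xi)=gV(\xi)$.

If the claim fails, then $V$ is almost surely nonempty, by ergodicity. Given $y$, it has countably many possible values. Let $q(\xi)$ be the conditional probability, given $y$, of the value $V(\xi)$. The conditional probability of this value given $y,g_1,\dots,g_n$ is $q(w_n^{-1}\xi)$. By martingale convergence it tends to $1$. Its law does not depend on $n$, so $q=1$. Thus $V$ is a function of $y$, and hence a $\Lambda$-invariant set. By ergodicity, almost every $y$ has a marked site. If $c$ is an apex over it and $g\in V$, then the reduced path from $g$ to $z_cg$ has turn $1$ at $c$. So $z_cg\notin V$, a contradiction. This proves the claim.

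Consequently there are infinitely many marked sites $t$ over which the ray has a nonzero turn. For all other marked sites, $k_t=e$. Fix a site of the first kind, and let $c_t$ be the last apex over $t$ at which the ray has a nonzero turn. Take $g\in\Gamma$ far along the ray. Let $P$ be the reduced path from $e$ to $g$, and let $P'$ be the flipped path, which is reduced and ends at $k_tg$. The paths $P$ and $k_t^{-1}P'$ both end at $g$. Read backwards from $g$, they agree up to $c_t$ and separate there. So the reduced path from $e$ to $k_t^{-1}$ contains $[e,c_t]$, and in particular $k_t\ne e$.

The vertices $c_t$ are distinct points of the ray. Therefore $k_t^{-1}\to\eta$ in $T_y$, as $t$ runs through the marked sites with $k_t\ne e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $Y$ is non-atomic and $\bar E$ is finite, there is a decreasing sequence of $\bar E$-invariant sets of positive measure in $Y$ with null intersection. By Proposition~\ref{prop:thin}, the corresponding sets $U_j$ satisfy the hypothesis of Theorem~\ref{thm:flip}.
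\end{proof}

\section{Lattices in simple Lie groups}\label{sec:lat}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
In higher rank the crossed product is reflecting by \cite[Theorem~3.3]{BH}. Suppose that $G$ has rank one, and let $o$ be a point of its symmetric space. Discretization of Brownian motion gives a generating measure $\mu$ on $\Gamma$, of finite entropy and with $\sum_g\mu(g)d(o,go)<\infty$, whose Poisson boundary is $G/P$ with the Lebesgue measure class. See \cite{Fu}, \cite[Corollary on p.~80]{BL} and \cite[Corollary~B]{BP}.

The group $\Gamma$ is non-elementary and hyperbolic relative to representatives $P_1,\dots,P_r$ of its cusp subgroups \cite{Farb}, where $r=0$ in the cocompact case. By Borel density it has no nontrivial finite normal subgroup. So it contains a loxodromic element $a$ whose maximal elementary subgroup is $E=\langle a\rangle$ \cite[Section~3]{AMO}, and it is hyperbolic relative to $P_1,\dots,P_r,E$ \cite[Corollary~1.7]{Osin}. Let $\Sigma$ be the union of the $P_i$ and a finite symmetric generating set containing $a$. By \cite[Proposition~4.28 and Remark~4.26]{DGO}, $E$ is hyperbolically embedded in $(\Gamma,\Sigma)$.

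Remove from the symmetric space an invariant family of uniformly separated horoballs, so that the action on the complement is cocompact. Follow the geodesic from $o$ to $go$. Each segment of length at most one outside the horoballs costs a bounded number of letters of $\Sigma$, and so does each passage through a horoball. Hence $|g|\le C(1+d(o,go))$ for some $C$. So $\mu$ has finite first moment with respect to $\Sigma$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Minimal ambient inclusions}\label{sec:ambient}

We now prove Theorem~\ref{thm:ambient}. We deform the copy of $\Gamma$ inside $L(\Gamma)$, and show that a boundary crossed product of the deformed copy still embeds in $\cM$. In this section $|\cdot|$ is the word length for a finite symmetric generating set, in $\Gamma$ or in a quotient, and $s,t$ are real parameters. We replace $\mu$ by $(\delta_e+\mu)/2$, which does not change $(B,\nu)$.

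\subsection{Fractional Dehn twists}
By \cite[Theorem~7.14]{GL}, $\Gamma$ splits nontrivially over a maximal infinite cyclic subgroup $\langle z\rangle$. Thus
\[
\Gamma=A*_{\langle z\rangle}A'\qquad\text{or}\qquad\Gamma=\langle A,\gamma\mid\gamma^{-1}z\gamma=z'\rangle .
\]
In the first case, fix $\gamma\in A'\setminus\langle z\rangle$. The subgroup $\langle z\rangle$ is malnormal, so $A$ is not cyclic in either case. Put $v_t=\exp(it(\lambda_z+\lambda_z^*))$. Define $\alpha_t(\lambda_g)=\lambda_g$ for $g\in A$, and
\[
\alpha_t(\lambda_g)=v_t\lambda_gv_t^*\quad(g\in A'),\qquad\text{respectively}\qquad\alpha_t(\lambda_\gamma)=v_t\lambda_\gamma .
\]
This respects the defining relations. It preserves the trace, because inserting powers of $z$ at these places keeps a reduced word reduced. Since $\alpha_s\alpha_t=\alpha_{s+t}$, we obtain a one-parameter group of automorphisms of $L(\Gamma)$. The norms $\|x\|_{(c)}=\sum_g|x(g)|e^{c|g|}$ on Fourier coefficients are submultiplicative, so
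\begin{equation}\label{eq:smooth}
\lim_{t\to0}\|\alpha_t(\lambda_g)-\lambda_g\|_{(c)}=0\qquad(g\in\Gamma,\ c\ge0).
\end{equation}

Let $F_0<A$ be a free group of rank two generated by conjugates of a power of $z$. Let $K$ be an infinite torsion-free hyperbolic group with property (T). By Olshanskii's theorem \cite[Theorem~2]{Ol}, given finitely many non-cyclic subgroups of a torsion-free hyperbolic group, there is a non-elementary hyperbolic quotient onto which they all surject. Apply this to $F_0,K<\Gamma*K$. We obtain a non-elementary hyperbolic quotient $\bG=\Gamma/\Lambda$ that has property (T) and is normally generated by $\bar z$.

The subgroup $\Lambda_0=\Lambda\cap F_0$ is a nontrivial normal subgroup of $F_0$, so it is nonamenable. Every $\alpha_t$ fixes $L(\Lambda_0)$ pointwise. Put $h=h(B)$ and $\bar h=\lim H(\bar\mu^n)/n$. The action on $B$ is amenable, so $\Lambda$ does not act trivially on $B$. Hence $\bar h<h$.

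The next lemma is the averaging argument for non-faithful actions; compare \cite{Amr}.

\begin{lem}\label{lem:average}
Let $\Gamma$ act on an abelian von Neumann algebra $\cD$, and suppose that $\Lambda_0$ preserves a faithful normal state on $\cD$. Then $L(\Lambda_0)'\cap(\cD\rtimes\Gamma)\subset\cD$. If moreover $\Lambda_0$ acts trivially, then $\cD\rtimes\Gamma$ is reflecting.
\end{lem}

\begin{proof}
If $x=\sum x_g\lambda_g$ commutes with $\Lambda_0$, the square summable function $g\mapsto\|x_g\|_2$ is invariant under conjugation by $\Lambda_0$. Nontrivial elements have cyclic centralizers, hence infinite $\Lambda_0$-orbits. So $x\in\cD$.

Suppose that $\Lambda_0$ acts trivially, and let $x$ be arbitrary. The weakly closed convex hull of the $\Lambda_0$-conjugates of $x$ has a unique element of least $2$-norm. This element commutes with $\Lambda_0$ and has the same expectation as $x$, so it equals $\E(x)$. Thus every intermediate algebra is invariant under $\E$.
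\end{proof}

\subsection{Embedding the deformed crossed product}
Let $\cR=\langle L(\Gamma),e_{L(\Lambda)}\rangle\subset\mathbb B(\ell^2\Gamma)$, with its trace $\Tr$. It is generated by $L(\Gamma)$ and the coset projections $e_x$, $x\in\bG$. The elements $e_x\lambda_k$, for $x\in\bG$ and $k\in\Gamma$, form an orthonormal basis of $L^2(\cR)$. Put $U_g=\alpha_{-t}(\lambda_g)$, and let $\pi_t(g)$ be conjugation by $U_g$ on $L^2(\cR)$. In particular
\[
\pi_0(g)(e_x\lambda_k)=e_{\bar gx}\lambda_{gkg^{-1}} .
\]
By \eqref{eq:smooth}, $\pi_t(\kappa)\to\pi_0(\kappa)$ in norm as $t\to0$, for every probability measure $\kappa$ on $\Gamma$. As $\bG$ is nonamenable, $\pi_0$ has no almost invariant vectors. Since $\mu(e)>0$, there is $\rho<1$ with $\|\pi_t(\mu)\|\le\rho$ for small $t$.

Let $\Omega=\bG\cup\partial\bG$ be the Gromov compactification. The algebra $C(\Omega)\subset\ell^\infty(\bG)$ and the $\lambda_g$ generate a copy $\cC\subset\cR$ of $C(\Omega)\rtimes_r\Gamma$. Let $V_t$ be the unitary $x\delta_e\mapsto\alpha_t(x)\delta_e$ of $\ell^2\Gamma$. We use Lemma~\ref{lem:values} with $Y$ a point.

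\begin{prop}\label{prop:converge}
For small $t$, every element of $V_t\cC V_t^*$ is convergent.
\end{prop}

\begin{proof}
We have $V_t\lambda_gV_t^*=\alpha_t(\lambda_g)\in L(\Gamma)$. For small $\epsilon\in(0,1)$, rescaling the word metric by $e^{-\epsilon|x|}$ gives a metric on $\bG$ with completion $\Omega$ \cite[Chapitre~11]{CDP}. Lipschitz functions for this metric are dense in $C(\Omega)$. So it suffices to treat $T=V_tfV_t^*$, where $f$ is real and
\[
|f(xx')-f(x)|\le Ce^{-\epsilon|x|}e^{|x'|}\qquad(x,x'\in\bG).
\]
Put $\Delta=\sum_xe^{-\epsilon|x|}e_x$. For a generator $a$, the operator $V_t^*R_aV_t$ is right multiplication by $U_a$. Therefore
\[
\|[T,R_a]\delta_g\|\le C\|U_a\|_{(1)}\,\|\Delta U_g\delta_e\|\qquad(g\in\Gamma).
\]
For all $g,k\in\Gamma$ and $x\in\bG$,
\[
\Ex\|e_xU_{gw_nk}\delta_e\|^2=\bigl\langle\pi_t(g)\pi_t(\mu)^n\pi_t(k)e_{\bar e},e_x\bigr\rangle\le\rho^n .
\]
Hence $\Ex\|\Delta U_{gw_nk}\delta_e\|^2\le\#\{x:|x|\le r\}\,\rho^n+e^{-2\epsilon r}$ for every $r$. Taking $r$ to be a small multiple of $n$, we see that this decays exponentially in $n$, uniformly in $k$.

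Write $g_{n+1}$ as a shortest word $a_1\cdots a_l$ in the generators. Then
\[
\|(T_{n+1}-T_n)\delta_g\|\le\sum_{i=1}^l\|[T,R_{a_i}]\delta_{gw_na_1\cdots a_{i-1}}\| .
\]
The step $g_{n+1}$ is independent of $w_n$ and has finite expected length. So the expectations of these norms are summable in $n$. Thus the self-adjoint operators $T_n$ converge strongly almost surely.
\end{proof}

Put $\Phi_t(x)=\Psi(V_txV_t^*)$ for $x\in\cC$, and let $\cN_t=\Phi_t(\cC)''$. It contains $\alpha_t(L(\Gamma))=L(\Gamma)$, so it is a factor by Lemma~\ref{lem:III}. We write $\cD\rtimes_t\Gamma$ for a subalgebra of $\cM$ that is the crossed product of an abelian subalgebra $\cD$ by $\Gamma$, with canonical unitaries $\alpha_t(\lambda_g)$.

\begin{prop}\label{prop:crossed}
For small $t$ we have $\cN_t=\cD_t\rtimes_t\Gamma$, where $\cD_t=\Phi_t(C(\Omega))''\ne\C$.
\end{prop}

\begin{proof}
We have $\cD_t\ne\C$ because $\bG$ has no fixed point in $\Omega$. By Lemma~\ref{lem:values}, the state $\zeta=\varphi\circ\Phi_t$ is the limit on $\cC$ of the states with densities
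\[
d_n=\sum_g\mu^n(g)U_ge_{\bar e}U_g^* .
\]
We will show that $\zeta$ is not disjoint from some state that factors through the expectation onto $C(\Omega)$.

Choose $0<\delta<1/2$ with $(1-\delta)(h-3\delta)>\bar h+\delta$. For $m\geq1$, let $F$ be the set of $g$ with $|g|\le m^2$ and $\mu^m(g)\le e^{-m(h-\delta)}$, and let $\kappa$ be the normalized restriction of $\mu^m$ to $F$. By the Shannon theorem for random walks \cite{KV} and the moment condition, $\mu^m(F)\to1$ as $m\to\infty$. Hyperbolic groups have the rapid decay property \cite{dlH}: on functions supported in a ball, $\|\lambda(\cdot)\|$ is bounded by the $\ell^2$-norm times a polynomial in the radius. So we can fix $m$, independently of $t$, such that
\begin{equation}\label{eq:m}
\mu^m(F)>1-\delta,\qquad\|\lambda(\kappa)\|\le e^{-m(h-2\delta)/2},\qquad H(\bar\mu^m)+1\le m(\bar h+\delta).
\end{equation}

\emph{Step 1: for small $t$, $H(d_{lm})\le lm(\bar h+\delta)$ for all $l$.}
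Choose $c$ such that $e^{-c|x|}$ is summable on $\bG$, and normalize this function to a probability measure $p_0$. Put $p=(\bar\mu^m+p_0)/2$ and
\[
L_t(g)=\log\sum_{k\in\Gamma}\frac{|U_g(k)|}{p(\bar k)} .
\]
By \eqref{eq:smooth} and submultiplicativity, $0\le L_t(g)\le C(1+|g|)$ for small $t$, and $L_t(g)\to-\log p(\bar g)$ as $t\to0$. By dominated convergence, and since $p\ge\bar\mu^m/2$, we have $\sum_g\mu^m(g)L_t(g)\le H(\bar\mu^m)+1$ for small $t$.

The convolution power $p^l$ satisfies $p^l(x_1\cdots x_l)\ge\prod_i p(x_i)$. For $g=b_1\cdots b_l$, Jensen's inequality and the bound $|U_g(k)|\le1$ now give
\[
-\sum_k|U_g(k)|^2\log p^l(\bar k)\le\log\sum_k\frac{|U_g(k)|}{p^l(\bar k)}\le\sum_{i=1}^lL_t(b_i).
\]
Average over independent $b_i$ of law $\mu^m$. The left side becomes $H(d_{lm};\sum_xp^l(x)e_x)$. Lemma~\ref{lem:klein} and \eqref{eq:m} complete the step.

\emph{Step 2.} Let $P_0$ be the projection of $L^2(\cR)$ onto the closed span of the $e_x$, and put $\eta_l=d_{lm}^{1/2}$. We claim that, for small $t$, $P_0\eta_l$ does not tend to zero.

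On $\ker P_0$, the representation $\pi_0$ is a permutation representation with cyclic stabilizers, so it is weakly contained in $\lambda$. Take $t$ so small that
\[
\|\lambda(\kappa)\|+\|\pi_t(\kappa)-\pi_0(\kappa)\|<e^{-m(h-3\delta)/2}.
\]
If $P_0\eta_l\to0$, then $\langle\pi_t(\kappa)\eta_l,\eta_{l+1}\rangle\le e^{-m(h-3\delta)/2}$ for large $l$. Apply \eqref{eq:increment} to $d_{(l+1)m}=\sum_g\mu^m(g)U_gd_{lm}U_g^*$. Drop the terms with $g\notin F$, which are nonnegative, and use Jensen's inequality on the rest. This gives
\[
H(d_{(l+1)m})-H(d_{lm})\ge-2\mu^m(F)\log\langle\pi_t(\kappa)\eta_l,\eta_{l+1}\rangle\ge m(1-\delta)(h-3\delta)
\]
for all large $l$, contradicting Step 1.

\emph{Step 3.} Pass to a subsequence with $\|P_0\eta_l\|\ge\epsilon>0$. The vector state of $P_0\eta_l/\|P_0\eta_l\|$ vanishes on $C(\Omega)\lambda_g$ for $g\ne e$. Its distance from the vector state of $\eta_l$ is at most $2\sqrt{1-\epsilon^2}$. A weak$^*$ cluster point of these states is a state $\psi$ on $\cC$ that factors through the expectation onto $C(\Omega)$ and satisfies $\|\psi-\zeta\|<2$. In particular $\psi$ and $\zeta$ are not disjoint.

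The GNS representation of $\zeta$ generates a copy of the factor $\cN_t$. So it is quasi-equivalent to a subrepresentation of the GNS representation of $\psi$. Let $\omega$ be a quasi-invariant probability measure on $\Omega$ with respect to which $\psi|_{C(\Omega)}$ is absolutely continuous. Then $\psi$ extends to a normal state on $L^\infty(\Omega,\omega)\rtimes\Gamma$. Hence $\Phi_t$ extends to a normal surjection of this algebra onto $\cN_t$. By Lemma~\ref{lem:average}, the central projection that defines its kernel lies in $L^\infty(\Omega,\omega)$. The proposition follows.
\end{proof}

\subsection{Comparing the deformations}
The group $\Lambda$ acts trivially on $\cD_t$. By Lemma~\ref{lem:average}, every algebra between $L(\Gamma)$ and $\cN_t$ is therefore of the form $\cD\rtimes_t\Gamma$, for an invariant subalgebra $\cD\subset\cD_t$.

\begin{lem}\label{lem:distinct}
There is $t_*>0$ with the following property. Let $s\ne t$ lie in $[0,t_*)$, and let $L(\Gamma)\subsetneq\cA\subset\cN_t$. Then $\cA$ is not of the form $\cZ\rtimes_s\Gamma$.
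\end{lem}

\begin{proof}
Write $\alpha_{s-t}(\lambda_\gamma)\lambda_\gamma^*=\sum_g c_g\lambda_g$. This unitary equals $v_{s-t}\lambda_\gamma v_{s-t}^*\lambda_\gamma^*$ in the amalgam case and $v_{s-t}$ in the HNN case. By malnormality, $c_z=i(s-t)+O(|s-t|^2)$ in both. Choose $t_*$ so small that Proposition~\ref{prop:crossed} applies, that $c_z\ne0$, and that this unitary is at distance less than $1/2$ from $1$.

Suppose that $\cA=\cD\rtimes_t\Gamma=\cZ\rtimes_s\Gamma$. For $k\in\Lambda_0$ we have $\alpha_s(\lambda_k)=\alpha_t(\lambda_k)=\lambda_k$. By the first decomposition, these unitaries commute with $\cD$ and preserve a faithful normal state on $\cA$, hence one on $\cZ$. Lemma~\ref{lem:average}, applied to the second decomposition, gives $\cD\subset\cZ$.

The unitary $u=\alpha_s(\lambda_\gamma)\alpha_t(\lambda_\gamma)^*=\sum_g c_g\alpha_t(\lambda_g)$ therefore conjugates $\cD$ into $\cZ$. For a projection $q\in\cD$, the projections $q$ and $uqu^*$ commute and are at distance less than $1$, so they are equal. Comparing the coefficients of $\alpha_t(\lambda_z)$ in $uq=qu$, we find that $z$ fixes $q$. As $\bar z$ normally generates $\bG$, the whole action on $\cD$ is trivial. So $\cD\subset L(\Gamma)'\cap\cM=\C$, a contradiction.
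\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Fix $t\in(0,t_*)$ and a faithful normal state $\omega$ on $\cD_t$. Consider a decreasing chain of invariant von Neumann subalgebras $\C\ne\cD^i\subset\cD_t$, and suppose that their intersection is $\C$. Then for each $g$, the conditional expectations of $dg\omega/d\omega$ onto $\cD^i$ tend to $1$ in $L^1$. So the constant function is almost invariant in the Koopman representations on $L^2(\cD^i,\omega)$. By property (T) of $\bG$, one of these representations has a nonzero invariant vector, and that $\cD^i$ has an invariant normal state. Then $\cD^i\rtimes_t\Gamma$ has a normal tracial state, contrary to Lemma~\ref{lem:III}.

By Zorn's lemma, $\cD_t$ has a minimal invariant von Neumann subalgebra $\cD\ne\C$. Put $\cA_t=\cD\rtimes_t\Gamma$. The inclusion $L(\Gamma)\subset\cA_t$ is minimal ambient by Lemma~\ref{lem:average}, and $\cA_t$ is a type $\mathrm{III}$ factor by Lemma~\ref{lem:III}. By Lemma~\ref{lem:distinct}, the algebras $\cA_t$, $0<t<t_*$, are pairwise distinct. The same lemma with $s=0$, applied to $(\cA_t\cap L^\infty(B))\rtimes\Gamma$, shows that $\cA_t\cap L^\infty(B)=\C$.
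\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem~\ref{thm:ambient} holds for torsion-free hyperbolic groups with property (T). Theorem~\ref{thm:main} applies to these groups, but the algebras that it provides contain $L^\infty(Y)$.
\end{remark}

\end{document}
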